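\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[left=2.6cm,right=2.7cm,top=2.9cm,bottom=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{D^{1,2}(\mathbb{R}^N)}

\begin{document}
\title[Minimizing sequences with Stein-Weiss convolution]{On minimizing sequences for the Sobolev inequality with a Stein-Weiss convolution term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Du, Gao and Yang on the compactness, up to dilations, of minimizing sequences for the critical inequality
$$
S_{\alpha,\mu}\left(\int_{\R^N}\int_{\R^N}\frac{|u(x)|^{p}|u(y)|^{p}}{|x|^{\alpha}|x-y|^{\mu}|y|^{\alpha}}dxdy\right)^{\frac1p}\leq\int_{\R^N}|\nabla u|^2dx,\qquad p=\frac{2N-2\alpha-\mu}{N-2}.
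$$
Once the double integral is written as an integral over balls, the result for $\alpha>0$ follows from the inequalities of H\"older, Hardy and Sobolev and from Rellich's theorem. We need no concentration-compactness principle, Br\'ezis-Lieb lemma or Hardy-Littlewood-Sobolev inequality, and the hypothesis $2\alpha+\mu\leq N$ is relaxed to $2\alpha+\mu<N+2$. We then treat $\alpha=0$, where translations must be added to the statement.
\end{abstract}

\maketitle

\section{Introduction and main results}

The variational problem studied in this paper comes from the following symmetric case of an inequality of Stein and Weiss. Throughout, $|\cdot|_s$ is the norm of $L^s(\R^N)$.

\begin{Prop}\label{SWprop}\cite{SW}
Suppose that $0<\mu<N$, $\alpha\geq0$, $2\alpha+\mu\leq N$, and put $s=\frac{2N}{2N-2\alpha-\mu}$. Then all nonnegative $f,h\in L^s(\R^N)$ satisfy
$$
\int_{\R^N}\int_{\R^N}\frac{f(x)h(y)}{|x|^{\alpha}|x-y|^{\mu}|y|^{\alpha}}dxdy\leq C(N,\alpha,\mu)|f|_s|h|_s .
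$$
\end{Prop}

Let $N\geq3$ and $2^*=\frac{2N}{N-2}$. We abbreviate the upper critical exponent $2^*_{\alpha,\mu}=\frac{2N-2\alpha-\mu}{N-2}$ to $p$, so that
\begin{equation}\label{scale}
\alpha+\frac{(N-2)p}{2}=N-\frac{\mu}{2}.
\end{equation}
Put
$$
\|u\|_{\alpha,\mu}^{2p}=\int_{\R^N}\int_{\R^N}\frac{|u(x)|^{p}|u(y)|^{p}}{|x|^{\alpha}|x-y|^{\mu}|y|^{\alpha}}dxdy,\qquad
S_{\alpha,\mu}=\inf\big\{|\nabla u|_2^2:\ u\in\D,\ \|u\|_{\alpha,\mu}=1\big\}.
$$
A sequence $\{u_n\}\subset\D$ is \emph{minimizing} if $\|u_n\|_{\alpha,\mu}=1$ and $|\nabla u_n|_2^2\to S_{\alpha,\mu}$. Up to a constant factor, a minimizer is a weak solution of
$$
-\Delta u=\frac{1}{|x|^{\alpha}}\left(\int_{\R^N}\frac{|u(y)|^{p}}{|x-y|^{\mu}|y|^{\alpha}}dy\right)|u|^{p-2}u,\qquad x\in\R^N .
$$
The problem lacks compactness, because $|\nabla u|_2$ and $\|u\|_{\alpha,\mu}$ are both preserved by the dilations
$$
u^{(\tau)}(x)=\tau^{\frac{N-2}{2}}u(\tau x),\qquad\tau>0 .
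$$

Du, Gao and Yang \cite[Theorem 1.3]{DGY} showed, for $2\alpha+\mu\leq N$, that minimizing sequences are relatively compact up to dilations. Their proof combines Proposition \ref{SWprop}, a nonlocal Br\'ezis-Lieb lemma and a commutator estimate to extend the second concentration-compactness principle of Lions \cite{Ls} to this setting. It then excludes atoms and loss of mass at infinity. The same paper goes on to regularity, symmetry and a subcritical equation, which we do not consider.

Other methods are available when the weight is not too strong. For the fractional analogue, Li and Yang \cite{LY} obtained minimizers from a weighted version of the improved Sobolev inequality of Palatucci and Pisante \cite{PP}. Recently Chen and Zha \cite{CZ} passed to the cylinder $\R\times\mathbb{S}^{N-1}$ and proved attainment for a family of quotients which includes $S_{\alpha,\mu}$ when $0<\alpha<p$. Both papers use a nonlocal Br\'ezis-Lieb lemma. Both also estimate $|x|^{-\alpha}|u|^p$ by the Hardy-Littlewood-Sobolev inequality followed by the Hardy-Sobolev inequality. In $\D$ that step requires $\alpha\leq p$, so it misses part of the range of \cite{DGY}, for instance $N=6$, $\mu=1$, $\alpha=2$.

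We assume only that
\begin{equation}\label{range}
N\geq3,\qquad 0<\mu<N,\qquad \alpha\geq0,\qquad 2\alpha+\mu<N+2 .
\end{equation}
The last condition says that $p>1$. Our first result is the theorem of Du, Gao and Yang in this larger range.

\begin{thm}\label{main}
Assume \eqref{range} and $\alpha>0$. Then $S_{\alpha,\mu}>0$, and for every minimizing sequence $\{u_n\}$ there are numbers $\tau_n>0$ such that a subsequence of $\{u_n^{(\tau_n)}\}$ converges in $\D$ to a minimizer.
\end{thm}

The statement in \cite{DGY} does not exclude $\alpha=0$. In that case the problem is also invariant under translations, and the statement has to be corrected as follows.

\begin{thm}\label{zero}
Assume \eqref{range} and $\alpha=0$. Then $S_{0,\mu}>0$, and for every minimizing sequence $\{u_n\}$ there are $\tau_n>0$ and $z_n\in\R^N$ such that a subsequence of $\{u_n^{(\tau_n)}(\cdot+z_n)\}$ converges in $\D$ to a minimizer. The translations cannot be omitted.
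\end{thm}

The idea is to write $\|u\|_{\alpha,\mu}$ as the ordinary $L^{2p}$ norm of a function $F_u$ on the set of all balls, whose value at a ball is a weighted $L^p$ norm of $u$ over that ball. Each value of $F_u$ is subcritical, so weak convergence to zero becomes pointwise convergence to zero. The nonlocal term then splits by dominated convergence, with no cross terms to estimate. Moreover, for $\alpha>0$, one application of H\"older's inequality bounds $F_u$ in $L^q$ for some $q<2p$, and this rules out vanishing. Proposition \ref{SWprop} is never used, even with $\alpha=0$. For Theorem \ref{zero} we also use the Hardy-Littlewood maximal theorem.

Several ingredients are taken from earlier work. The plan of finding a nonzero weak limit and then showing that no energy is lost is due to Lieb \cite{L} and Br\'ezis and Lieb \cite{BL}. Inequality \eqref{maxmin} below is an elementary substitute for one half of the lemma in \cite{BL}. The decomposition of the kernel into balls is the formula of Fefferman and de la Llave \cite{FL}, see also \cite{HS}, and averages over balls were used to study Riesz energies by Mercuri, Moroz and Van Schaftingen \cite{MMV}. Locating the weak limit through a supremum over balls follows \cite{PP,LY}. The function $w$ in Lemma \ref{key} is the Emden-Fowler substitution, as in \cite{CW,CZ}, and the maximal function estimate in Section 3 is Hedberg's argument \cite{H}. Our contribution is to carry out the whole proof on $F_u$.

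The paper is arranged as follows. In Section 2 we introduce $F_u$ and prove Theorem \ref{main}. In Section 3 we prove Theorem \ref{zero}. The letter $C$ stands for positive constants depending only on $N,\alpha,\mu$.

\section{The weighted case}

We assume \eqref{range} throughout. Lemmas \ref{balls} and \ref{strong} allow $\alpha=0$ and will be used again in Section 3.

\subsection{Decomposition into balls}
There is a constant $c=c(N,\mu)>0$ such that
\begin{equation}\label{FdL}
\frac{1}{|x-y|^{\mu}}=c\int_0^\infty|B_\tau(x)\cap B_\tau(y)|\,\frac{d\tau}{\tau^{N+\mu+1}},\qquad x\neq y .
\end{equation}
Indeed, the integral is positive, depends only on $|x-y|$ and is homogeneous of degree $-\mu$. It is finite because the integrand vanishes for $\tau\leq|x-y|/2$ and is at most $C\tau^{-\mu-1}$.

On $\R^N\times(0,\infty)$ consider the measure $dm=c\,dz\,d\tau/\tau$ and, for $u\in\D$, the function
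$$
F_u(z,\tau)=\left(\int_{B_1(z)}\frac{|u^{(\tau)}|^p}{|x|^{\alpha}}dx\right)^{\frac1p}
=\left(\tau^{-\frac\mu2}\int_{B_\tau(\tau z)}\frac{|u|^p}{|x|^{\alpha}}dx\right)^{\frac1p}.
$$
The two expressions agree by \eqref{scale}. Minkowski's inequality gives $F_{u+v}\leq F_u+F_v$.

\begin{lem}\label{balls}
$(1)$ For every $u\in\D$ we have $\|u\|_{\alpha,\mu}=\|F_u\|_{L^{2p}(m)}$.

$(2)$ If $u_n\rightharpoonup0$ in $\D$, then $\int_{B}|x|^{-\alpha}|u_n|^pdx\to0$ for every ball $B$, and $F_{u_n}\to0$ pointwise.
\end{lem}

\begin{proof}
(1) A point $\xi$ lies in $B_\tau(x)\cap B_\tau(y)$ exactly when $x,y\in B_\tau(\xi)$. By \eqref{FdL}, Tonelli's theorem and the substitution $\xi=\tau z$,
$$
\|u\|_{\alpha,\mu}^{2p}=c\int_0^\infty\int_{\R^N}\left(\int_{B_\tau(\xi)}\frac{|u|^p}{|x|^{\alpha}}dx\right)^2\frac{d\xi\,d\tau}{\tau^{N+\mu+1}}=\int F_u^{2p}\,dm .
$$

(2) By \eqref{scale}, $\frac{p}{2^*}+\frac{\alpha}{N}=1-\frac{\mu}{2N}$, so there is $t\in(p,2^*)$ with $\frac pt+\frac\alpha N<1$. Then $|x|^{-\alpha}\in L^{t/(t-p)}(B)$, while $u_n\to0$ in $L^t(B)$ by the Rellich-Kondrachov theorem. H\"older's inequality gives the first assertion. The second follows because $u_n^{(\tau)}\rightharpoonup0$ for each fixed $\tau$.
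\end{proof}

\begin{lem}\label{key}
Let $\alpha>0$. There are $q\in(2,2p)$ and $\delta>0$ such that, for every $u\in\D$,
\begin{equation}\label{decay}
F_u(z,\tau)\leq C(1+|z|)^{-\delta}|\nabla u|_2
\end{equation}
and
\begin{equation}\label{refined}
\|u\|_{\alpha,\mu}^{2p}\leq C(\sup F_u)^{2p-q}\,|\nabla u|_2^{q}.
\end{equation}
\end{lem}

\begin{proof}
Since $p>1$, $\mu<N$ and $\alpha>0$, we can fix $q$ with
$$
\max\Big\{2,\frac{2Np}{2N-\mu}\Big\}<q<\min\{2p,2^*\}.
$$
Then $q>p$ and $\gamma:=(N-\frac\mu2)(\frac qp-1)>\frac\mu2$. The function $w(x)=|x|^{\frac{N-2}{2}}|u(x)|$ satisfies
\begin{equation}\label{HS}
\int_{\R^N}w^q\frac{dx}{|x|^N}\leq C|\nabla u|_2^q .
\end{equation}
Indeed, with $2$ in place of $q$ this is Hardy's inequality, with $2^*$ it is Sobolev's inequality, and H\"older's inequality gives the exponents in between.

By \eqref{scale},
$$
F_u(z,\tau)^p=\int_{B_1(z)}w(\tau x)^p\,|x|^{\frac\mu2-N}dx .
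$$
For the measure $|x|^{\frac\mu2-N}dx$, the ball $B_1(z)$ has mass at most $C(1+|z|)^{\frac\mu2-N}$, as one sees by considering $|z|\leq2$ and $|z|>2$ separately. On this ball $1+|x|$ is comparable to $1+|z|$. Hence H\"older's inequality for this measure gives
\begin{equation}\label{holder}
F_u(z,\tau)^q\leq C\int_{B_1(z)}k(|x|)\,w(\tau x)^q\frac{dx}{|x|^N},\qquad\mbox{where}\quad k(r)=\frac{r^{\mu/2}}{(1+r)^{\gamma}} .
\end{equation}
The measure $|x|^{-N}dx$ is dilation invariant, so \eqref{HS} and \eqref{holder} yield \eqref{decay} with $\delta=(\gamma-\frac\mu2)/q$.

Next integrate \eqref{holder} with respect to $m$, first in $z$, and substitute $y=\tau x$. We obtain
$$
\int F_u^q\,dm\leq C\int_{\R^N}\left(\int_0^\infty k\Big(\frac{|y|}{\tau}\Big)\frac{d\tau}{\tau}\right)w(y)^q\frac{dy}{|y|^N}\leq C|\nabla u|_2^q ,
$$
because the inner integral equals $\int_0^\infty k(r)\frac{dr}{r}<\infty$. Since $F_u^{2p}\leq(\sup F_u)^{2p-q}F_u^q$, Lemma \ref{balls}(1) gives \eqref{refined}.
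\end{proof}

\subsection{Existence of extremal functions}
We first check that it is enough to find a nonzero weak limit.

\begin{lem}\label{strong}
Suppose that $S_{\alpha,\mu}>0$ and that a minimizing sequence $\{v_n\}$ converges weakly in $\D$ to some $v\neq0$. Then $v_n\to v$ in $\D$, and $v$ is a minimizer.
\end{lem}

\begin{proof}
Put $r_n=v_n-v$ and $\theta=|\nabla v|_2^2/S_{\alpha,\mu}$. Weak convergence gives $|\nabla r_n|_2^2\to(1-\theta)S_{\alpha,\mu}$, so $0<\theta\leq1$. The sum of two numbers is their maximum plus their minimum, hence
\begin{equation}\label{maxmin}
F_{v_n}\leq F_v+F_{r_n}\leq\big(F_v^{2p}+F_{r_n}^{2p}\big)^{\frac1{2p}}+\min\{F_v,F_{r_n}\}.
\end{equation}
By Lemma \ref{balls}, the last term tends to $0$ pointwise and is dominated by $F_v\in L^{2p}(m)$. It therefore tends to $0$ in $L^{2p}(m)$. Taking norms in \eqref{maxmin} and using the definition of $S_{\alpha,\mu}$, we find
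$$
1\leq\liminf_{n\to\infty}\big(\|v\|_{\alpha,\mu}^{2p}+\|r_n\|_{\alpha,\mu}^{2p}\big)\leq\|v\|_{\alpha,\mu}^{2p}+(1-\theta)^p\leq\theta^p+(1-\theta)^p .
$$
As $p>1$ and $\theta>0$, this forces $\theta=1$. Thus $|\nabla r_n|_2\to0$ and $|\nabla v|_2^2=S_{\alpha,\mu}$, and the same chain of inequalities shows that $\|v\|_{\alpha,\mu}=1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By \eqref{decay} and \eqref{refined}, $\|u\|_{\alpha,\mu}\leq C|\nabla u|_2$, so $S_{\alpha,\mu}>0$. Let $\{u_n\}$ be minimizing. By \eqref{refined} there are $\eta>0$ and points $(z_n,\tau_n)$ with $F_{u_n}(z_n,\tau_n)\geq\eta$ for all $n$. By \eqref{decay} the sequence $\{z_n\}$ is bounded, so all the balls $B_1(z_n)$ lie in one ball $B$. The functions $v_n=u_n^{(\tau_n)}$ form a minimizing sequence, and
$$
\int_B\frac{|v_n|^p}{|x|^{\alpha}}dx\geq\eta^p .
$$
A subsequence converges weakly in $\D$, and its limit is nonzero by Lemma \ref{balls}(2). Lemma \ref{strong} completes the proof.\hfill$\Box$

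\section{The unweighted case}

\subsection{An estimate by the maximal function}
When $\alpha=0$ the decay in \eqref{decay} is lost, but the rest of Lemma \ref{key} survives. We recall the Hardy-Littlewood maximal theorem \cite[Chapter I]{St}: the function $Mf(\xi)=\sup_{\tau>0}\tau^{-N}\int_{B_\tau(\xi)}|f|dx$ satisfies $|Mf|_s\leq C(N,s)|f|_s$ for $1<s<\infty$.

\begin{lem}\label{hedberg}
Let $\alpha=0$. Then $p<2^*<2p$, and \eqref{decay} and \eqref{refined} hold with $\delta=0$ and $q=2^*$.
\end{lem}

\begin{proof}
The inequalities $p<2^*<2p$ amount to $0<\mu<N$. Let $u\neq0$ and $A=\sup F_u$. The H\"older and Sobolev inequalities give $A\leq C|u|_{2^*}\leq C|\nabla u|_2$. Put $h=(M(|u|^p))^{1/p}$. The maximal theorem with $s=2^*/p$ gives $|h|_{2^*}\leq C|\nabla u|_2$. By \eqref{scale} and the second expression for $F_u$, we have $F_u(\xi/\tau,\tau)\leq\tau^{\frac{N-2}{2}}h(\xi)$. Hence, by Lemma \ref{balls}(1),
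$$
\|u\|_{0,\mu}^{2p}\leq c\int_{\R^N}\int_0^\infty\min\big\{A,\tau^{\frac{N-2}{2}}h(\xi)\big\}^{2p}\frac{d\tau}{\tau^{N+1}}\,d\xi
=CA^{2p-2^*}\int_{\R^N}h^{2^*}d\xi\leq CA^{2p-2^*}|\nabla u|_2^{2^*}.
$$
The inner integral is computed by splitting it at $\tau=(A/h(\xi))^{\frac{2}{N-2}}$. It converges at $0$ because $(N-2)p>N$.
\end{proof}

\subsection{Existence of extremal functions}
The argument of Section 2 now applies after recentering.

\medskip
\noindent{\bf Proof of Theorem \ref{zero}.}
Lemma \ref{hedberg} shows that $S_{0,\mu}>0$. For a minimizing sequence $\{u_n\}$ it also provides $\eta>0$ and $(z_n,\tau_n)$ with $F_{u_n}(z_n,\tau_n)\geq\eta$. By translation invariance $v_n=u_n^{(\tau_n)}(\cdot+z_n)$ is again minimizing, and $\int_{B_1(0)}|v_n|^pdx\geq\eta^p$. By Lemmas \ref{balls}(2) and \ref{strong}, a subsequence converges in $\D$ to a minimizer $v$.

To see that translations are necessary, consider the minimizing sequence $u_n=v(\cdot-ne_1)$ and any $\tau_n>0$. For $\varepsilon>0$ the cone $\Gamma_\varepsilon=\{x\neq0:\big|\frac{x}{|x|}-e_1\big|<\varepsilon\}$ is dilation invariant, and for each $R$ it contains $B_R(ne_1)$ when $n$ is large. Therefore
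$$
\int_{\R^N\setminus\Gamma_\varepsilon}|u_n^{(\tau_n)}|^{2^*}dx=\int_{\R^N\setminus\Gamma_\varepsilon}|u_n|^{2^*}dx\to0 .
$$
If a subsequence of $\{u_n^{(\tau_n)}\}$ converged in $\D$, its limit would vanish a.e. outside every $\Gamma_\varepsilon$, and so would be $0$. This is impossible, since $|\nabla u_n^{(\tau_n)}|_2^2=S_{0,\mu}>0$.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BL} H. Br\'ezis and E. H. Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} {\bf 88} (1983), 486--490.

\bibitem{CW} F. Catrina and Z.-Q. Wang, On the Caffarelli-Kohn-Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions, \emph{Comm. Pure Appl. Math.} {\bf 54} (2001), 229--258.

\bibitem{CZ} W. Chen and Z. Zha, Extremals and normalized solutions for a critical weighted Choquard equation, arXiv:2611.34285.

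\bibitem{DGY} L. Du, F. Gao and M. Yang, On elliptic equations with Stein-Weiss type convolution parts, \emph{Math. Z.} {\bf 301} (2022), 2185--2225; arXiv:1810.11759.

\bibitem{FL} C. Fefferman and R. de la Llave, Relativistic stability of matter. I, \emph{Rev. Mat. Iberoamericana} {\bf 2} (1986), 119--213.

\bibitem{HS} C. Hainzl and R. Seiringer, General decomposition of radial functions on $\R^n$ and applications to $N$-body quantum systems, \emph{Lett. Math. Phys.} {\bf 61} (2002), 75--84.

\bibitem{H} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} {\bf 36} (1972), 505--510.

\bibitem{LY} G. Li and T. Yang, The existence of a nontrivial weak solution to a double critical problem involving fractional Laplacian in $\R^n$ with a Hardy term, arXiv:1908.02536.

\bibitem{L} E. H. Lieb, Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities, \emph{Ann. of Math.} {\bf 118} (1983), 349--374.

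\bibitem{Ls} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, Part 1, \emph{Rev. Mat. Iberoamericana} {\bf 1} (1985), no. 1, 145--201.

\bibitem{MMV} C. Mercuri, V. Moroz and J. Van Schaftingen, Groundstates and radial solutions to nonlinear Schr\"odinger-Poisson-Slater equations at the critical frequency, \emph{Calc. Var. Partial Differential Equations} {\bf 55} (2016), Art. 146.

\bibitem{PP} G. Palatucci and A. Pisante, Improved Sobolev embeddings, profile decomposition, and concentration-compactness for fractional Sobolev spaces, \emph{Calc. Var. Partial Differential Equations} {\bf 50} (2014), 799--829.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{SW} E. M. Stein and G. Weiss, Fractional integrals on $n$-dimensional Euclidean space, \emph{J. Math. Mech.} {\bf 7} (1958), 503--514.

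\end{thebibliography}

\end{document}
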